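\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Sharp Complementarity Relations for Coherence and Disturbance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherence of a quantum state limits the disturbance that a channel can cause to it. Sharma and Pati expressed this as $2C+D\le 2\log d$, a bound that is the same for all channels. We derive a relation that depends on the channel. It holds for every channel, for entangled inputs to any number of uses, and in the presence of a quantum memory. For weak measurements of every strength and dimension it is the exact trade-off. We also find the exact many-copy trade-off for all phase-covariant antidegradable channels, and optimal relations for entanglement and discord under a local weak measurement. The main tool is a proof that the $d$-ary form of Mrs.\ Gerber's lemma remains true with quantum side information. The weak measurement, depolarizing and amplitude damping channels are worked out as examples.
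\end{abstract}

\maketitle

\section{Introduction}

An apparatus that learns about a quantum system also changes it. The balance between the two effects has been quantified in many ways \cite{FuchsPeres,Maccone,BHH}, and the loss of coherent information is a natural measure of the irreversible part of the change \cite{Maccone}. A measurement also destroys superpositions, which are a resource quantified by the relative entropy of coherence \cite{BCP}. Sharma and Pati \cite{SP} connected the two quantities. For a state $\rho$ of dimension $d$ and any channel $\cE$, they showed that the coherence $C$ and the disturbance $D$ obey
\begin{equation}\label{eq:SP}
2C(\rho)+D(\rho,\cE)\le 2\log d .
\end{equation}
They obtained $C+D\le\log d$ for a projective measurement and for weak measurements of a qubit, and they gave bipartite versions involving entanglement and discord. Related trade-offs have since been found for other quantifiers \cite{Saberian}. To our knowledge, the optimal relation between $C$ and $D$ for a given channel has not been determined.

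A channel with constant output saturates Eq.~\eqref{eq:SP} on every state with uniform diagonal. An improvement must therefore use some property of the channel. As we show below, the central question is how much coherence can survive a weak measurement when the measured system is entangled with others.

The classical version of this question is answered by Mrs.\ Gerber's lemma for bits \cite{WZ} and by its extension to the $d$-ary symmetric channel \cite{Wits,GP}. Such inequalities are harder with quantum side information \cite{HR}. Contraction coefficients with a reference system are studied in Refs.~\cite{GR,HGNW}, and Wilde \cite{Wilde26} has proved a contraction inequality for coherence under products of qubit dephasing channels. Stav \cite{Stav} has shown that for a binary variable a quantum memory does no better than a classical one in problems of this type. That reduction fails for larger alphabets \cite{BG}, already for three letters \cite{Stav}. We prove that for the symmetric channel the classical bound nevertheless holds for every $d$.

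From this we obtain a coherence--disturbance relation for every channel, with the following consequences. For weak measurements the relation is optimal at every value of the coherence. For phase-covariant antidegradable channels, a variant of it is matched by a random coding argument and gives the exact many-copy trade-off. For bipartite states it gives relations for entanglement and discord which do not involve the dimension of the unmeasured party and are optimal for weak measurements.

Section~\ref{sec:2} fixes the definitions. Section~\ref{sec:3} states and proves the complementarity relations. Section~\ref{sec:4} evaluates them for the three channels considered in Ref.~\cite{SP}, and Sec.~\ref{sec:5} concludes with the cases that remain open.

\section{Definitions and preliminaries}\label{sec:2}

All systems are finite dimensional and logarithms are natural. We write $S(\rho)$ for the entropy, $S(\rho\|\sigma)$ for the relative entropy, $h$ for the binary entropy and $X_+$ for the positive part of $X$. Standard facts (data processing, subadditivity, the gentle measurement lemma and Fannes' inequality) are used as in Ref.~\cite{WildeBook}.

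\subsection{Measurements and channels}

The system $A$ has dimension $d\ge2$ and reference basis $\{\ket j\}$. With $Z=\sum_je^{2\pi ij/d}\ket j\bra j$, the projective measurement in this basis is
\[
\Delta(\rho)=\frac1d\sum_{k=1}^dZ^k\rho Z^{-k}.
\]
A weak measurement couples $\ket j$ to pointer states $\ket{e_j}$ that have a common overlap $\eta\in[0,1]$. Its channel is
\[
\cM_\eta(\rho)=\eta\rho+(1-\eta)\Delta(\rho).
\]

For a channel $\cE$ on $A$, we call $\eta$ \emph{admissible} if $\cE=\cN\circ\cM_\eta$ for some channel $\cN$. For $\eta>0$ one can invert $\cM_\eta$, and the condition becomes
\begin{equation}\label{eq:adm}
\cE-(1-\eta)\,\cE\circ\Delta\quad\text{is completely positive.}
\end{equation}
The value $\eta=1$ is always admissible. A smaller one exists whenever the Choi matrix of $\cE$ is positive definite.

The complementary channel, which outputs the environment, is denoted by $\cE^c$. The channel is \emph{antidegradable} if $\cE=\mathcal A\circ\cE^c$ for some channel $\mathcal A$. It is \emph{phase covariant} if $\cE(Z\rho Z^\dagger)=U\cE(\rho)U^\dagger$ for a fixed unitary $U$ and all $\rho$.

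\subsection{Coherence and disturbance}

We consider a state $\rho$ of $A^nB$, where $A^n=A_1\cdots A_n$ and the memory $B$ may be absent. Channels act on the $A_i$ only, and the identity on $B$ is left implicit.

\subsubsection*{Coherence}
The coherence of $\rho$ is
\[
C(\rho)=S(\Delta^{\otimes n}\rho)-S(\rho)=S(\rho\|\Delta^{\otimes n}\rho)\in[0,n\log d].
\]
Without $B$ this is the relative entropy of coherence \cite{BCP}. With $B$ it is the quantum-incoherent relative entropy \cite{Chitambar}. If $\sigma$ is fixed by $\Delta^{\otimes n}$, then
\begin{equation}\label{eq:pyth}
S(\rho\|\sigma)=C(\rho)+S(\Delta^{\otimes n}\rho\|\sigma).
\end{equation}

\subsubsection*{Disturbance}
As in Refs.~\cite{Maccone,SP}, the disturbance is the input entropy minus the coherent information:
\[
D(\rho,\cE^{\otimes n})=S(\rho)-S(\cE^{\otimes n}\rho)+S\big((\cE^c)^{\otimes n}\rho_{A^n}\big).
\]
It equals the mutual information between the environment and a system purifying $\rho$, so $0\le D\le2S(\rho)$.

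For a diagonal state $\omega>0$ of $A$, put
\[
T_\omega=-\log\omega+\cE^\dagger[\log\cE(\omega)]-\cE^{c\dagger}[\log\cE^c(\omega)],
\qquad
\kappa(\cE)=\inf_\omega\lambda_{\max}(T_\omega),
\]
with logarithms taken on the supports. Any single choice of $\omega$, such as $I/d$, gives an explicit upper bound on $\kappa$. Let $\bar\rho=\frac1n\sum_i\rho_{A_i}$ and $\sigma=\omega^{\otimes n}\otimes\rho_B$. Expanding the relative entropies verifies the identity
\begin{equation}\label{eq:id}
D(\rho,\cE^{\otimes n})=n\Tr(\bar\rho\,T_\omega)-S(\rho\|\sigma)+S(\cE^{\otimes n}\rho\|\cE^{\otimes n}\sigma)
-S\big((\cE^c)^{\otimes n}\rho_{A^n}\big\|\cE^c(\omega)^{\otimes n}\big).
\end{equation}

Take $n=1$ and no memory. Then Eq.~\eqref{eq:id} shows that $\Tr(\rho T_\omega)$ is the tangent plane to $D(\rho,\cE)$ at $\omega$, and by data processing it lies above $D(\rho,\cE)$. A symmetry of $D$ that fixes $\omega$ also fixes this plane. Hence $T_\omega$ is diagonal for a phase-covariant channel. If the channel is also covariant under the cyclic shift of the basis, then $T_{I/d}\propto I$, and so
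\begin{equation}\label{eq:kappa}
\kappa(\cE)=D(I/d,\cE).
\end{equation}

\subsection{The trade-off function}

Let $m=d-1$ and $\ket+=d^{-1/2}\sum_j\ket j$. For $s\in[0,1]$ the state $\theta_s=s\ket+\bra++(1-s)I/d$ has coherence
\[
g(s)=\frac{\phi(ms)+m\,\phi(-s)}{d},\qquad \phi(y)=(1+y)\log(1+y)-y .
\]
The function $g$ is convex and increases strictly from $0$ to $\log d$, and $\cM_\eta(\theta_s)=\theta_{\eta s}$. Let $\Gamma_\eta$ be the least concave majorant, on $[0,\log d]$, of the curve $g(s)\mapsto g(\eta s)$. This is the function that appears in the classical problem \cite{Wits,GP}. The curve is itself concave for $d=2$ \cite{WZ}, but not in general \cite{GP}.

The slope $\eta g'(\eta s)/g'(s)$ of the curve lies in $[0,\eta]$. Therefore
\begin{equation}\label{eq:Gamma}
\Gamma_\eta(c)=\min_{0\le\lambda\le\eta}\,[K_\lambda+\lambda c],\qquad
K_\lambda=\max_{0\le s\le1}\,[g(\eta s)-\lambda g(s)]\ge0 .
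\end{equation}
We define
\[
\Lambda_\eta(c)=c-\Gamma_\eta(c).
\]
By Eq.~\eqref{eq:Gamma}, $\Lambda_\eta$ is continuous and nondecreasing, and $\Lambda_\eta(c)\ge(1-\eta)c$. At the two extremes, $\Lambda_0(c)=c$ and $\Lambda_1(c)=0$.

A boundary point of the convex hull of a compact planar set is a mixture of two points of the set. So for each $c$ there are $s_1\le s_2$ and probabilities $t_1,t_2$ with
\begin{equation}\label{eq:mix}
c=\sum_{j=1,2}t_j\,g(s_j),\qquad \Gamma_\eta(c)=\sum_{j=1,2}t_j\,g(\eta s_j).
\end{equation}

\section{Complementarity relations for coherence, correlations and disturbance}\label{sec:3}

\subsection{Relation for an arbitrary channel}

\begin{theorem}\label{th:main}
Let $\cE$ be any channel and let $\eta$ be admissible for it. For every $n$ and every state $\rho$ of $A^nB$, with $c=C(\rho)/n$,
\begin{equation}\label{eq:main}
\Lambda_\eta(c)+\frac1nD(\rho,\cE^{\otimes n})\le\kappa(\cE).
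\end{equation}
\end{theorem}

\begin{proof}
We use the following bound on the surviving coherence, which is proved in Sec.~\ref{sec:loss}:
\begin{equation}\label{eq:loss}
C(\cM_\eta^{\otimes n}\rho)\le n\,\Gamma_\eta(c).
\end{equation}
The state $\sigma=\omega^{\otimes n}\otimes\rho_B$ is fixed by $\cM_\eta^{\otimes n}$ and by $\Delta^{\otimes n}$. Also, $\rho$ and $\cM_\eta^{\otimes n}\rho$ have the same image under $\Delta^{\otimes n}$. Data processing under $\cN^{\otimes n}$, followed by Eqs.~\eqref{eq:pyth} and \eqref{eq:loss}, gives
\begin{align*}
S(\cE^{\otimes n}\rho\|\cE^{\otimes n}\sigma)-S(\rho\|\sigma)
&\le S(\cM_\eta^{\otimes n}\rho\|\sigma)-S(\rho\|\sigma)\\
&=C(\cM_\eta^{\otimes n}\rho)-C(\rho)\le-n\Lambda_\eta(c).
\end{align*}
Insert this in Eq.~\eqref{eq:id} and drop the last relative entropy. The result is
\begin{equation}\label{eq:fine}
\Lambda_\eta(c)+\frac1nD(\rho,\cE^{\otimes n})\le\Tr(\bar\rho\,T_\omega)\le\lambda_{\max}(T_\omega).
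\end{equation}
Taking the infimum over $\omega$ completes the proof.
\end{proof}

Without a memory, Eq.~\eqref{eq:SP} is thus sharpened to
\begin{equation}\label{eq:min}
\frac1nD(\rho,\cE^{\otimes n})\le\min\{\,2\log d-2c,\ \kappa(\cE)-\Lambda_\eta(c)\,\}.
\end{equation}
The second entry is strictly smaller when $c+\Gamma_\eta(c)<2\log d-\kappa$. To see when this happens, put a pure state $\psi$ and $\omega=I/d$ in Eq.~\eqref{eq:id}. Since $D(\psi,\cE)=0$, data processing gives
\[
\Tr(\psi T_{I/d})\le2\log d-S\big(\cE(\psi)\|\cE(I/d)\big).
\]
So $\kappa\le2\log d$ always, and the range of strict improvement is nonempty for every channel that is injective as a linear map.

\subsection{Coherence that survives a weak measurement}\label{sec:loss}

Equation~\eqref{eq:loss} rests on the following statement about ensembles.

\begin{lemma}\label{lem}
Let $\rho_1,\dots,\rho_d$ be states of any finite dimension, with average $\sigma$. For $t\in[0,1]$ let
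\[
\chi(t)=\frac1d\sum_{k=1}^dS\big(t\rho_k+(1-t)\sigma\,\big\|\,\sigma\big).
\]
Then $\chi(\eta)\le\Gamma_\eta(\chi(1))$ for all $\eta\in[0,1]$.
\end{lemma}

For commuting states this is the classical inequality of Refs.~\cite{WZ,Wits,GP}. For $d=2$ it follows from Refs.~\cite{WZ,Stav}. The new case is that of noncommuting states with $d\ge3$. Step 1 of the proof is a form of Frenkel's integral representation \cite{Frenkel,LHC}, and the eigenvalue count used there appears in Lemma 3 of Ref.~\cite{Stav}. We derive it for completeness. Steps 2 and 3 are the new ingredients.

\begin{proof}
The cases $\eta=0,1$ are immediate. By Eq.~\eqref{eq:Gamma} and continuity in $\lambda$, it suffices to show that
\begin{equation}\label{eq:goal}
\chi(\eta)-\lambda\chi(1)\le K_\lambda\qquad(0<\eta<1,\ \lambda>0).
\end{equation}
Restrict to the support of $\sigma$ and put $X_k=\rho_k-\sigma$. Then $\Tr X_k=0$, $\sum_kX_k=0$ and $-\sigma\le X_k\le m\sigma$.

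\emph{Step 1: reduction to a scalar measure.} The function $J(y)=\frac1d\sum_k\Tr(X_k-y\sigma)_+$ is convex. It equals $-y$ for $y\le-1$ and vanishes for $y\ge m$. Hence $J(y)=\int(z-y)_+\,d\nu(z)$, where $\nu=J''$ is a probability measure on $[-1,m]$ with mean zero. Using $(-x)_+=x_+-x$ for the lower sign, we can define, for $y>0$,
\[
n_\pm(y)=\frac1y\int(\pm z-y)_+\,d\nu(z)=\frac1{yd}\sum_k\Tr(\pm X_k-y\sigma)_+ .
\]
Let $\Psi$ be continuous on $[-1,m]$ with $\Psi(0)=0$. Suppose that in the interior it is $C^1$ and piecewise $C^2$, and that $\Psi''$ keeps one sign on each side of $0$. Taylor's formula with integral remainder then gives
\begin{equation}\label{eq:taylor}
\int\Psi\,d\nu=\int_0^my\,\Psi''(y)\,n_+(y)\,dy+\int_0^1s\,\Psi''(-s)\,n_-(s)\,ds .
\end{equation}

For $r>0$ let $Y_k(r)=(\sigma+r)^{-1/2}X_k(\sigma+r)^{-1/2}$. Write $\#(Y>y)$ for the number of eigenvalues of $Y$ above $y$. By Sylvester's law of inertia, $\#(\pm Y_k(r)>y)=\#(\pm X_k-y\sigma>yr)$. Integrating over $r$, we get
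\begin{equation}\label{eq:count}
n_\pm(y)=\frac1d\sum_k\int_0^\infty\#(\pm Y_k(r)>y)\,dr .
\end{equation}
Take $\Psi(y)=\phi(ty)$, for which $\int_0^zy\Psi''(y)\,dy=tz-\log(1+tz)$. Equations~\eqref{eq:taylor} and \eqref{eq:count} give
\[
\int\phi(ty)\,d\nu(y)=\frac1d\sum_k\int_0^\infty\Tr\big[tY_k(r)-\log(1+tY_k(r))\big]\,dr .
\]
With $\tau=\sigma+tX_k$, the integrand is minus the $r$-derivative of $\Tr\{(\tau+r)[\log(\tau+r)-\log(\sigma+r)]\}$. This expression equals $S(\tau\|\sigma)$ at $r=0$ and tends to $0$ as $r\to\infty$. Therefore
\begin{equation}\label{eq:rep}
\chi(t)=\int\phi(ty)\,d\nu(y).
\end{equation}

\emph{Step 2: the lower tail of $\nu$ controls the upper tail.} Let $Y_1,\dots,Y_d$ be Hermitian matrices that sum to zero, and let $s>0$. We claim that
\begin{equation}\label{eq:matrix}
\sum_k\Tr(Y_k-ms)_+\le\sum_k\Tr(-Y_k-s)_+ .
\end{equation}
Put $P_k=(Y_k+s)_+$ and $N_k=(-Y_k-s)_+$. Then $Y_k-ms\le P_k-sd$ and $\sum_kP_k-sd=\sum_kN_k$. Hence
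\[
\sum_k\Tr(Y_k-ms)_+\le\sum_k\Tr(P_k-sd)_+\le\Tr\Big(\sum_kP_k-sd\Big)_+=\sum_k\Tr N_k .
\]
The middle step is Rotfel'd's inequality \cite{Rotfeld}. It holds because the block matrix $[P_j^{1/2}P_k^{1/2}]_{jk}$ has diagonal blocks $P_k$ and the same nonzero eigenvalues as $\sum_kP_k$, and deleting the off-diagonal blocks cannot increase the trace of a convex function. This proves Eq.~\eqref{eq:matrix}.

For each $r$ the matrices $Y_k(r)$ sum to zero. Apply Eq.~\eqref{eq:matrix} to them, write $\Tr(Y-a)_+=\int_a^\infty\#(Y>y)\,dy$, and integrate over $r$. By Eq.~\eqref{eq:count},
\[
\int_{ms}^mn_+(y)\,dy\le\int_s^1n_-(y)\,dy\qquad(0<s<1).
\]
A nonnegative nondecreasing function $w$ on $(0,1)$ is, almost everywhere, a positive superposition of indicators of intervals $(s,1)$. For every such $w$ we conclude that
\begin{equation}\label{eq:tails}
\int_0^mw(y/m)\,n_+(y)\,dy\le\int_0^1w(s)\,n_-(s)\,ds .
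\end{equation}

\emph{Step 3: a majorant adapted to Eq.~\eqref{eq:tails}.} Let $f(y)=\phi(\eta y)-\lambda\phi(y)$. By Eq.~\eqref{eq:rep}, the left side of Eq.~\eqref{eq:goal} is $\int f\,d\nu$. We have
\[
f''(y)=\frac{a(y)}{1+y},\qquad a(y)=\frac{\eta^2(1+y)}{1+\eta y}-\lambda ,
\]
and $a$ is strictly increasing. Fix any $K>K_\lambda$, so that $K>0$. The definition of $K_\lambda$ gives
\begin{equation}\label{eq:K}
f(ms)+mf(-s)\le Kd\qquad(0\le s\le1).
\end{equation}

Consider the quotient $[K-f(-s)]/s$ on $(0,1]$. It tends to $+\infty$ as $s\to0$. It is increasing near $s=1$, because $f'(-s)\to+\infty$ there. So it attains its minimum $b$ at some $s_0\in(0,1)$. The line $\ell(y)=K+by$ lies above $f$ on $[-1,0]$ and touches it at $-s_0$. Consequently $\ell$ is tangent to $f$ at $-s_0$, and $a(-s_0)\le0$. Define
\[
v(s)=\begin{cases}0,&0\le s\le s_0,\\ \ell(-s)-f(-s),&s_0\le s\le1,\end{cases}
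\qquad
\Psi(y)=\begin{cases}-v(-y),&-1\le y\le0,\\ m\,v(y/m),&0\le y\le m.\end{cases}
\]
By tangency, $v$ is $C^1$ on $[0,1)$. The function $w(s)=sv''(s)$ vanishes for $s<s_0$ and equals $-a(-s)\,s/(1-s)$ for $s>s_0$. It is therefore nonnegative and nondecreasing. Moreover $y\Psi''(y)=w(y/m)$ for $y>0$, and $s\Psi''(-s)=-w(s)$ for $s>0$. Equations~\eqref{eq:taylor} and \eqref{eq:tails} now give $\int\Psi\,d\nu\le0$.

It remains to check that $f\le\ell+\Psi$ on $[-1,m]$.
\begin{enumerate}
\item On $[-1,-s_0]$ the two sides are equal.
\item For $y=ms$ with $s\ge s_0$, Eq.~\eqref{eq:K} gives
\[
\ell(y)+\Psi(y)=\ell(ms)+m\ell(-s)-mf(-s)=Kd-mf(-s)\ge f(y).
\]
\item On $[-s_0,ms_0]$ we have $\Psi=0$. Let $y_0$ be the largest point of this interval with $a(y_0)\le0$. On $[-s_0,y_0]$ the function $f$ is concave, so it lies below its tangent $\ell$. On $[y_0,ms_0]$ the function $f-\ell$ is convex. It is nonpositive at $y_0$, and also at $ms_0$ by case 2, so it is nonpositive in between.
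\end{enumerate}
Since $\nu$ has mass one and mean zero, $\int f\,d\nu\le\int\ell\,d\nu=K$. Letting $K\downarrow K_\lambda$ proves Eq.~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Eq.~\eqref{eq:loss}]
Let $\Delta_i$ and $\cM_i$ denote $\Delta$ and $\cM_\eta$ acting on $A_i$. For a state $\tau$ of $A^nB$ put
\[
C_i(\tau)=S(\tau\|\Delta_i\tau)=S(\Delta_i\tau)-S(\tau).
\]
Apply Lemma~\ref{lem} to the states $Z_i^k\tau Z_i^{-k}$, whose average is $\Delta_i\tau$. By unitary invariance it reads $C_i(\cM_i\tau)\le\Gamma_\eta(C_i(\tau))$.

The rest is the usual chain rule argument. Let $\tau_i=\Delta_1\cdots\Delta_{i-1}\rho$. All the maps commute, so the following sums telescope:
\[
C(\rho)=\sum_iC_i(\tau_i),\qquad C(\cM_\eta^{\otimes n}\rho)=\sum_iC_i(\cM_\eta^{\otimes n}\tau_i).
\]
By data processing, channels on the other sites do not increase $C_i$. Since $\Gamma_\eta$ is concave,
\[
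C(\cM_\eta^{\otimes n}\rho)\le\sum_iC_i(\cM_i\tau_i)\le\sum_i\Gamma_\eta\big(C_i(\tau_i)\big)\le n\Gamma_\eta(c).\qedhere
\]
\end{proof}

\subsection{Exact relation for the measurement channel}

For $c\in[0,\log d]$, the largest disturbance per use that is compatible with coherence $c$ per use is
\[
\cD_\cE(c)=\lim_{n\to\infty}\frac1n\max\{D(\rho,\cE^{\otimes n}):\rho\text{ a state of }A^n,\ C(\rho)\ge nc\}.
\]
The maximum is superadditive in $n$, so the limit exists and equals the supremum over $n$. Thus $\cD_\cE$ is the best bound that is valid for all $n$.

\begin{theorem}\label{th:meas}
For all $d$, $\eta$ and $n$, and every state $\rho$ of $A^nB$ with $c=C(\rho)/n$,
\begin{equation}\label{eq:meas}
c+\frac1nD(\rho,\cM_\eta^{\otimes n})\le\log d-\big[g(\eta)-\Gamma_\eta(c)\big].
\end{equation}
For every $c$ and $n$, equality is attained with a classical memory. For $d=2$ it is attained without a memory. In every dimension,
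\[
\cD_{\cM_\eta}(c)=\log d-g(\eta)-\Lambda_\eta(c).
\]
\end{theorem}

\begin{proof}
The environment of $\cM_\eta$ receives $\sum_j\rho_{jj}\ket{e_j}\bra{e_j}$. For a uniform diagonal, this state has the same nonzero spectrum as the Gram matrix of the pointer states divided by $d$, which is $\theta_\eta$. Its entropy is $\log d-g(\eta)$. By Eq.~\eqref{eq:kappa} this number is $\kappa(\cM_\eta)$, and Theorem~\ref{th:main} becomes Eq.~\eqref{eq:meas}.

The same computation gives
\[
C(\theta_s)=g(s),\qquad D(\theta_s,\cM_\eta)=\log d-g(\eta)-g(s)+g(\eta s).
\]
For $d=2$ we have $\Gamma_\eta(g(s))=g(\eta s)$, so $\theta_s^{\otimes n}$ gives equality. In general, take $s_j$ and $t_j$ from Eq.~\eqref{eq:mix}. The state $\sum_jt_j\,\theta_{s_j}\otimes\ket j\bra j_B$ gives equality, and so do its tensor powers. Without $B$, take the product of $\lfloor t_1n\rfloor$ copies of $\theta_{s_1}$ with $\theta_{s_2}$ on the other sites. This state has $C\ge nc$, and its disturbance per use is within $O(1/n)$ of the stated value. The matching upper bound on $\cD_{\cM_\eta}$ follows from Eq.~\eqref{eq:meas}, because $\Lambda_\eta$ is nondecreasing.
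\end{proof}

At $\eta=0$ the bracket in Eq.~\eqref{eq:meas} vanishes, and we recover the relation $C+D\le\log d$ of Ref.~\cite{SP}. By Eq.~\eqref{eq:mix}, the bracket is strictly positive for every $\eta>0$ and every $c<\log d$.

\subsection{Exact relation for antidegradable channels}

Define the single-copy quantity
\[
L_\cE(c)=\max_\omega\ \min\{\,2S(\omega)-2c,\ D(\omega,\cE)-c\,\},
\]
where $\omega$ runs over the diagonal states with $S(\omega)\ge c$.

\begin{theorem}\label{th:anti}
If $\cE$ is phase covariant and $\eta$ is admissible, then
\begin{equation}\label{eq:sandwich}
L_\cE(c)\le\cD_\cE(c)\le L_\cE(c)+\Gamma_\eta(c).
\end{equation}
If $\cE$ is phase covariant and antidegradable, then $\cD_\cE(c)=L_\cE(c)$.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Let $\rho$ be a state of $A^n$ with $C(\rho)=nc'\ge nc$, and put $\omega=\Delta(\bar\rho)$. Subadditivity and concavity give $S(\Delta^{\otimes n}\rho)\le nS(\omega)$. Hence $S(\omega)\ge c$ and
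\[
D(\rho,\cE^{\otimes n})\le2S(\rho)\le2n[S(\omega)-c].
\]
Suppose that $\omega>0$. Since $T_\omega$ is diagonal, $\Tr(\bar\rho T_\omega)=\Tr(\omega T_\omega)=D(\omega,\cE)$. Equation~\eqref{eq:fine} gives
\[
\tfrac1nD(\rho,\cE^{\otimes n})\le D(\omega,\cE)-\Lambda_\eta(c').
\]
If $\cE$ is antidegradable, the last two terms of Eq.~\eqref{eq:id} have a nonpositive sum by data processing. Also $S(\rho\|\sigma)\ge C(\rho)$ by Eq.~\eqref{eq:pyth}. In that case
\[
\tfrac1nD(\rho,\cE^{\otimes n})\le D(\omega,\cE)-c'.
\]
Both inequalities extend to singular $\omega$ by continuity in $\rho$, and both remain true with $c$ in place of $c'$. This proves the upper bounds.

\emph{Lower bound.} We use random phase codes and a second moment estimate, as in proofs of the quantum coding theorem \cite{Lloyd,HLW}. Fix a diagonal $\omega$ with $R=S(\omega)-c\ge0$. Write $\omega^{\otimes n}=\sum_xp_x\ket x\bra x$, let $M=\lfloor e^{nR}\rfloor\ge e^{nR}/2$, and set
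\[
\rho=\frac1M\sum_{j=1}^M\ket{\psi_j}\bra{\psi_j},\qquad\ket{\psi_j}=\sum_x\sqrt{p_x}\,e^{i\varphi_{jx}}\ket x,
\]
with independent uniform phases. For every choice of phases, $\Delta^{\otimes n}\rho=\omega^{\otimes n}$ and $S(\rho)\le nR$. So $C(\rho)\ge nc$. By covariance, $\cE(\omega)^{\otimes n}$ is an average of unitary conjugates of $\cE^{\otimes n}\rho$. So $S(\cE^{\otimes n}\rho)\le nS(\cE\omega)$.

Let $V:A\to FG$ be any isometry, and let $\omega_F,\omega_G$ be the marginals of $V\omega V^\dagger$. Let $\rho_{F^n}$ be the marginal of $V^{\otimes n}\rho V^{\dagger\otimes n}$. We claim that for each $\delta>0$, with probability tending to one,
\begin{equation}\label{eq:claim}
S(\rho_{F^n})\ge n(\mu-3\delta),\qquad\mu=\min\{S(\omega_F),\,R+S(\omega_G)\}.
\end{equation}

Let $\Pi_F$ project onto the eigenvalues of $\omega_F^{\otimes n}$ that are at most $e^{-n[S(\omega_F)-\delta]}$. Define $\Pi_G$ in the same way, and put $\Pi=\Pi_F\otimes\Pi_G$. Let $W_x$ be the coefficient matrix of the bipartite vector $\sqrt{p_x}\,\Pi V^{\otimes n}\ket x$. The $F^n$ marginal of $\Pi V^{\otimes n}\rho V^{\dagger\otimes n}\Pi$ is
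\[
\tau=\frac1M\sum_j\sum_{x,x'}e^{i(\varphi_{jx}-\varphi_{jx'})}\,W_xW_{x'}^\dagger .
\]
The matrices $\alpha=\sum_xW_xW_x^\dagger$ and $\beta=\sum_xW_x^\dagger W_x$ satisfy $\alpha\le\Pi_F\omega_F^{\otimes n}\Pi_F$ and $\beta^T\le\Pi_G\omega_G^{\otimes n}\Pi_G$. Averaging over the phases gives
\[
\mathbb E\,\Tr\tau^2=\Tr\alpha^2+\frac1M\Big[\Tr\beta^2-\sum_x\Tr(W_xW_x^\dagger)^2\Big]\le3e^{-n(\mu-\delta)} .
\]
Also $\Tr\tau\le1$, and $\mathbb E\,\Tr\tau=\Tr\alpha\to1$ by the law of large numbers. By Markov's inequality, with probability tending to one, $\Tr\tau\ge1-o(1)$ and $\Tr\tau^2\le e^{-n(\mu-2\delta)}$. The state $\hat\tau=\tau/\Tr\tau$ then satisfies
\[
S(\hat\tau)\ge-\log\Tr\hat\tau^2\ge n(\mu-2\delta)-o(1).
\]
By the gentle measurement lemma, $\hat\tau$ is within trace distance $o(1)$ of $\rho_{F^n}$. By Fannes' inequality their entropies differ by $o(n)$. This proves Eq.~\eqref{eq:claim}.

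Apply Eq.~\eqref{eq:claim} twice: first with $F=A$ and $G$ trivial, and then with $F$ the environment and $G$ the output of $\cE$. For large $n$, some choice of phases satisfies both bounds. For that choice,
\begin{align*}
\tfrac1nD(\rho,\cE^{\otimes n})&\ge R-S(\cE\omega)+\min\{S(\cE^c\omega),\,R+S(\cE\omega)\}-6\delta\\
&=\min\{D(\omega,\cE)-c,\ 2S(\omega)-2c\}-6\delta .
\end{align*}
Let $\delta\to0$ and maximize over $\omega$.
\end{proof}

\subsection{Coherence, entanglement and disturbance}

Let $E_R(\rho)$ be the relative entropy of entanglement \cite{Vedral} between $A^n$ and $B$, that is, the minimum of $S(\rho\|\sigma)$ over separable states $\sigma$. For every channel, every admissible $\eta$ and every dimension of $B$,
\begin{equation}\label{eq:ent}
\Lambda_\eta\!\left(\frac{E_R(\rho)}n\right)+\frac1nD(\rho,\cE^{\otimes n})\le\kappa(\cE).
\end{equation}
For $\cE=\cM_\eta$, equality is attained for every $n$ and every value of $E_R/n$ in $[0,\log d]$.

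\begin{proof}
The state $\Delta^{\otimes n}\rho$ is separable, so $E_R(\rho)\le C(\rho)$. Since $\Lambda_\eta$ is nondecreasing, Eq.~\eqref{eq:ent} follows from Theorem~\ref{th:main}.

For equality, let $\Theta_s$ be the image of $\theta_s$ under the isometry $\ket i\mapsto\ket i_A\ket i_{B_1}$. With $B=B_1B_2$ and the parameters of Eq.~\eqref{eq:mix}, take
\begin{equation}\label{eq:opt}
\rho=\Big(\sum_{j=1,2}t_j\,\Theta_{s_j}\otimes\ket j\bra j_{B_2}\Big)^{\otimes n}.
\end{equation}
Its marginal on $A^n$ is maximally mixed, and $\cM_\eta$ maps $\Theta_s$ to $\Theta_{\eta s}$. As in Theorem~\ref{th:meas}, it saturates Eq.~\eqref{eq:main}. Furthermore $C(\rho)=S(\rho_B)-S(\rho)=nc$. The general bound $E_R(\rho)\ge S(\rho_B)-S(\rho)$ \cite{PVP} then forces $E_R(\rho)=nc$.
\end{proof}

A channel acting jointly on $AB$ is covered by treating $AB$ as one system of dimension $d_{AB}$. Let $C_{AB}$ be its coherence in a product basis. Since $E_R\le C_{AB}$, Eq.~\eqref{eq:min} implies
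\begin{equation}\label{eq:joint}
D\le\min\Big\{2\log d_{AB}-C_{AB}-E_R,\ \ \kappa(\cE)-\Lambda_\eta\Big(\frac{C_{AB}+E_R}2\Big)\Big\}.
\end{equation}
The first entry is the bipartite relation of Ref.~\cite{SP}.

\subsection{Coherence, discord and disturbance}

Let $Q_D(\rho)$ be the quantum discord \cite{OZ}, the least loss of the mutual information $I(A^n{:}B)$ under a von Neumann measurement of $A^n$. The local coherence and the discord obey
\begin{equation}\label{eq:disc}
\Lambda_\eta\!\left(\frac{C(\rho_{A^n})+Q_D(\rho)}n\right)+\frac1nD(\rho,\cE^{\otimes n})\le\kappa(\cE).
\end{equation}
For $\cE=\cM_\eta$, equality is attained for every $n$ and every value of the argument of $\Lambda_\eta$.

\begin{proof}
A measurement in the reference basis lowers the mutual information by exactly $C(\rho)-C(\rho_{A^n})$. Hence $C(\rho_{A^n})+Q_D(\rho)\le C(\rho)$, a link between coherence and discord of the kind used in Ref.~\cite{Ma}. Theorem~\ref{th:main} now gives Eq.~\eqref{eq:disc}.

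The state in Eq.~\eqref{eq:opt} has $C(\rho_{A^n})=0$ and mutual information $n\log d+nc$. At most $n\log d$ of this remains after a von Neumann measurement of $A^n$. So $Q_D(\rho)=nc$, and equality holds.
\end{proof}

Since $Q_D\le C_{AB}$, Eq.~\eqref{eq:joint} also holds with $Q_D$ in place of $E_R$.

\section{Examples}\label{sec:4}

All the channels in this section are phase covariant.

\subsection*{Weak measurement channel}

The qubit measurement of strength $x$ used in Ref.~\cite{SP} has Kraus operators $\sqrt{(1\mp x)/2}\,\ket0\bra0+\sqrt{(1\pm x)/2}\,\ket1\bra1$. It equals $\cM_\eta$ with $\eta=\sqrt{1-x^2}$. Put $\epsilon=(1-\eta)/2$, and define $u\in[0,\frac12]$ by $C(\rho)/n=\log2-h(u)$. Theorem~\ref{th:meas} reads
\[
\frac1nD(\rho,\cM_\eta^{\otimes n})\le h(u)+h(\epsilon)-h(u+\epsilon-2u\epsilon).
\]
This holds for all $n$-qubit states, with equality for $\theta_{1-2u}^{\otimes n}$. The bounds of Ref.~\cite{SP} are $2h(u)$ and $h(u)$, whatever the strength. At $x=0.6$ and $u=0.1$ they allow about $0.94$ and $0.47$ bits, whereas the true maximum is about $0.26$ bits.

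More generally, let the pointer states $\ket{e_j}$ have an arbitrary Gram matrix $\mathsf G$. By Eq.~\eqref{eq:adm}, $\eta=1-\lambda_{\min}(\mathsf G)$ is admissible. For diagonal $\omega$ the disturbance is the entropy of the pointer. Theorem~\ref{th:anti} therefore gives
\[
\Lambda_\eta(c)+\cD_\cE(c)\le\max_pS\Big(\sum_jp_j\ket{e_j}\bra{e_j}\Big).
\]
The right side is the largest Holevo information that the pointer can carry.

\subsection*{Depolarizing channel}

Let $\cE(\rho)=(1-p)\rho+pI/d$ with $0\le p\le1$, and put $p'=p(1-d^{-2})$. The map $\rho\mapsto I\,\Tr\rho-\Delta(\rho)$ is completely positive. So Eqs.~\eqref{eq:adm} and \eqref{eq:kappa} show that Theorem~\ref{th:main} applies with
\[
\eta=\frac{d(1-p)}{d(1-p)+p},\qquad\kappa=h(p')+p'\log(d^2-1).
\]

At $p=d/(2d+2)$ the channel describes each output of the optimal universal cloner \cite{Werner}. It is therefore antidegradable for $p\ge d/(2d+2)$, which for a qubit means $p\ge1/3$. The state $I/d$ maximizes both entries in $L_\cE$, so in this range
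\[
\cD_\cE(c)=\min\{\,2\log d-2c,\ \kappa-c\,\}.
\]
Thus Eq.~\eqref{eq:SP} is asymptotically attained exactly when $c\ge2\log d-\kappa$. Below this value the true boundary is a line of slope $-1$.

\subsection*{Amplitude damping channel}

The Kraus operators are $\sqrt q\,\ket0\bra1$ and $\ket0\bra0+\sqrt{1-q}\,\ket1\bra1$. The complementary channel is amplitude damping with parameter $1-q$, so the channel is antidegradable for $q\ge1/2$ \cite{GF}. With $\omega=\mathrm{diag}(1-u,u)$, Theorem~\ref{th:anti} gives in this range
\[
\cD_\cE(c)=\max_{u:\,h(u)\ge c}\ \min\big\{\,2h(u)-2c,\ \ h(u)+h(qu)-h\big((1-q)u\big)-c\,\big\}.
\]
For $q<1/2$ the same expression is a lower bound, and the upper bound in Eq.~\eqref{eq:sandwich} holds with $\eta=1$.

\section{Conclusion}\label{sec:5}

We have sharpened the relation of Sharma and Pati to one that depends on the channel and holds for entangled inputs and with a quantum memory. It is the exact coherence--disturbance trade-off for weak measurements of every strength and dimension, and for these measurements it also gives the exact trade-offs with entanglement and discord. For phase-covariant antidegradable channels we have reduced the many-copy trade-off to a maximization over diagonal states of one system. The main step, Lemma~\ref{lem}, shows that quantum side information leaves the classical entropy bound for the $d$-ary symmetric channel unchanged.

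We do not claim that Theorem~\ref{th:main} is optimal for every channel. For depolarizing noise with $0<p<d/(2d+2)$, and for amplitude damping with $0<q<1/2$, we have upper and lower bounds but not the exact curve. For a single system with $d\ge3$ and no memory, we have shown that Eq.~\eqref{eq:meas} is attained only where $\Gamma_\eta$ touches the curve that defines it. These cases, and the exact trade-off for pointer states with unequal overlaps, remain open.

\end{document}
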